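# Piecewise polynomiality of double Hurwitz numbers, uniformly in the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden, Jackson and Vakil proved that complex double Hurwitz numbers of genus $g$, with $m$ and $n$ parts, are piecewise polynomial of degree $4g-3+m+n$. Johnson proved their conjecture that no term has degree below $2g-3+m+n$. We extend both theorems to every odd characteristic $p$, in every genus, allowing parts divisible by $p$. For fixed $g,m,n$, one finite list of polynomials gives the answer in all these characteristics. The variables are the parts, their integer quotients by $p$, and $p$ itself. Both degree bounds hold, and are attained, when $p$ is given degree one and the quotients degree zero. The complex theorems are the case in which $p$ exceeds the degree of the cover. We also show that two hypotheses that are unnecessary over $\mathbb C$ are needed in every odd characteristic: the remaining branch points must be general, and the branching over them cannot be arbitrary.

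## 1. Introduction

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ and $\beta=(\beta_1,\dots,\beta_n)$ be partitions of $d$ with labelled parts. The double Hurwitz number $H^g_{\alpha,\beta}$ counts connected genus $g$ covers of $\mathbb{CP}^1$ with profiles $\alpha$ over $0$ and $\beta$ over $\infty$, simply branched over $r=2g-2+m+n$ further given points. Each cover has weight $1/|\mathrm{Aut}|$.

The same question can be asked over an algebraically closed field of odd characteristic $p$, with general branch points. We denote the answer by $H^g_{\alpha,\beta}(p)$; Section 1.4 gives the definition when $p$ divides a part. It equals the complex number when $p>d$, but for each $p$ this accounts for only finitely many profiles. Our goal is to describe it as a function of $\alpha$, $\beta$ and $p$ together.

### 1.1. Motivation from the complex case

Goulden, Jackson and Vakil [GJV, Thm. 2.1] showed that $H^g_{\alpha,\beta}$ is piecewise polynomial of degree $4g-3+m+n$, with non-zero leading term. The walls are the *resonance hyperplanes*, on which a subsum of $\alpha$ equals a subsum of $\beta$ ([SSV] in genus $0$, [CJM2] in general). Johnson [J] proved the Strong Piecewise Polynomiality Conjecture of [GJV] in the following form. On each open chamber,

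$$H^g_{\alpha,\beta}=\sum_{k=0}^g(-1)^kP_k,\qquad P_k\ \text{positive and homogeneous of degree } 4g-3+m+n-2k. \tag{1}$$

At first sight the lower bound on the degree is lost in characteristic $p$. For example, $H^1_{(d),(d)}(3)=(d^3+3d-4)/36$ when $d\equiv1 \pmod 3$, and this has a constant term. However, for every odd prime $p\nmid d$, with $y=\lfloor d/p\rfloor$,

$$H^1_{(d),(d)}(p)=\frac{d^3-d}{12}-\frac{y(y+1)}2\,pd+\frac{y(y+1)(2y+1)}6\,p^2. \tag{2}$$

In the variables $(d,p)$ the degrees lie between $1$ and $3$, as they do over $\mathbb C$, and the two extreme terms are the complex ones. We prove that this is the general behaviour.

### 1.2. Summary of results

In Section 2 we state the main result, Uniform Piecewise Polynomiality (Theorem 2.1), and construct the polynomials. The argument passes through a sum over trivalent graphs, which we establish in full.

In Section 3 we prove the two degree bounds and identify the extreme terms. We also show that, for fixed $p$, the leading term is non-zero, apart from one case in which there are no covers at all.

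In Section 4 we show that polynomiality fails, even on residue classes to an arbitrary modulus, when there are three simple branch points algebraic over $\mathbb F_p$. It also fails when these are replaced by one branch point of type $(2,2,2,1,\dots,1)$.

We do not treat characteristic $2$. There, ramification of index two is wild, and covers with given branch points move in families.

### 1.3. Earlier work

Tame covers lift to characteristic $0$, and covers of degree less than $p$ have good reduction [SGA1, Exp. XIII]. Beyond this range, Osserman [O] and Bouw and Osserman [BO] computed families of genus $0$ examples. Polynomial dependence on $p$, arising from lattice points attached to trivalent graphs, was found by Liu and Osserman [LO] for Mochizuki's dormant indigenous bundles.

Several of our methods are borrowed. The graph sum over $\mathbb C$ and its interpretation by flows are due to Cavalieri, Johnson and Markwig [CJM1, CJM2]. The function $\delta$ of Section 2.1 is a version of the different function of [CTT, BT], and the gluing there is standard for tame covers (see [ABBR]). The shift of walls in Section 2.2 is familiar from vector partition functions [SV]. Lemma 3.1 adapts Johnson's use of the operators of Okounkov and Pandharipande [OP]. The irregularity in Section 4 is of the kind observed by Silverman [Si].

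### 1.4. Notation and background

Put $N=m+n$ and $x=(\alpha_1,\dots,\alpha_m,-\beta_1,\dots,-\beta_n)$, and write $x_I=\sum_{i\in I}x_i$. We assume $r=2g-2+N>0$. A subset $I\subset\{1,\dots,N\}$ is *proper* if it is neither empty nor everything. A *chamber* is a component of the complement of the hyperplanes $x_I=0$, for $I$ proper, in the space $\sum x_i=0$.

**1.4.1. Double Hurwitz numbers in characteristic $p$.** A *cover of type $(g,x)$* is a smooth connected projective curve $C$ of genus $g$, with distinct points $P_1,\dots,P_N$ and a function $f$ with divisor $\sum x_iP_i$. Call $i$ *wild* if $p\mid x_i$, and *tame* otherwise. The form $\omega=df/f$ has simple poles at the tame $P_i$ and is regular elsewhere.

The cover is *simple* if $\omega\ne0$, its zeros are simple, and it does not vanish at a wild $P_i$. Equivalently, all ramification away from $0$ and $\infty$ has index two, and the different at each $P_i$ is as small as possible.

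The zeros of $\omega$ and the wild $P_i$ together form $r$ *special points*. We number them $Q_1,\dots,Q_r$ so that the orders $o_j=\operatorname{ord}_{Q_j}f$ are weakly increasing. Ties between wild indices are broken in advance, so each wild $P_i$ has a prescribed place $j(i)$ in the list. The *branch data* are

$$b_j=f(Q_j)\quad\text{if } o_j=0,\qquad\qquad b_j=(f/z^{o_j})(Q_j)\quad\text{if } o_j\neq0,$$

where in the second case $z$ is any local parameter with $(\omega/dz)(Q_j)=1$. Thus a wild part removes one simple branch point and supplies one local invariant in its place.

Simple covers with numbered special points form a stack of finite type over $\mathbb F_p$, and the branch data map it to $\mathbb G_m^r$. We define $H^g_{\alpha,\beta}(p)$ to be the number of points of the geometric generic fibre, weighted by $1/|\mathrm{Aut}|$. Proposition 2.3 will show that it is finite. It may be computed over any algebraically closed field of characteristic $p$, using any $b_j$ algebraically independent over $\mathbb F_p$. For tame profiles it is, up to the labelling of the parts, the $p$-Hurwitz number of [BO].

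The number of tame indices is never $1$. So there are more than $r$ wild indices only if $g=0$ and every index is wild. In that case there are no simple covers.

**1.4.2. Graphs.** A *graph of type $(g,x)$* is a connected trivalent graph without loops, with vertices $1,\dots,r$ and legs $1,\dots,N$, in which each wild leg $i$ is attached to vertex $j(i)$. Each edge is directed towards its larger endpoint and has a positive integer weight $w_e$. We require

$$\partial w=\hat x,$$

where $(\partial w)_j$ is the inflow minus the outflow along edges at vertex $j$, and $\hat x_j$ is the sum of the $x_i$ over the legs at $j$. Such a graph has $3g-3+N$ edges and first Betti number $g$. Its automorphisms permute parallel edges of equal weight.

For any integer $p\geq 2$, prime or not, put

$$G(x;p)=\sum_{\Gamma}\frac1{|\mathrm{Aut}\,\Gamma|}\prod_e w_e, \tag{3}$$

summed over the graphs of type $(g,x)$ with no edge weight divisible by $p$. If no index is declared wild and all weights are allowed, the sum is the complex number $H^g_{\alpha,\beta}$ [CJM1].

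## 2. Piecewise polynomiality

Divide each $x_i$ by $p$ with remainder:

$$x=a+py,\qquad 0\le a_i<p,\qquad y_i=\lfloor x_i/p\rfloor.$$

A *cell* is the set of pairs $(x,p)$, with $p\ge2$ an integer, obtained by prescribing:

- (C1) a chamber whose closure contains $x$;
- (C2) the sign ($-$, $0$ or $+$) of $a_I-lp$, for every $I$ and every integer $l$;
- (C3) an ordering of the wild indices along which $x_i$ is weakly increasing.

Condition (C2) determines which indices are wild. Since $0\le a_I<Np$, there are finitely many cells for given $m$ and $n$.

**Theorem 2.1 (Uniform piecewise polynomiality).** *Fix $g,m,n$. For each cell there is a polynomial $P(x,p;y)$ with rational coefficients such that the following hold.*

*(a) $H^g_{\alpha,\beta}(p)=P(x,p;y)$ whenever $(x,p)$ is in the cell and $p$ is an odd prime.*

*(b) In the variables $(x,p)$, every term of $P$ has degree at least $2g-3+m+n$ and at most $4g-3+m+n$.*

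*(c) If $(x,p)$ is in the cell and $p\nmid x_I$ for every proper $I$, then the parts of $P$ of these two degrees take the same values as the corresponding parts of (1). In particular, both are non-zero.*

Taking $p>d$ recovers piecewise polynomiality over $\mathbb C$ with both degree bounds. Fixing $p$ instead gives the statement of [GJV, Thm. 2.1] in characteristic $p$.

**Corollary 2.2 (Fixed characteristic).** *Fix an odd prime $p$ and the class of $x$ modulo $p$. Exclude the case in which $g=0$ and every index is wild. Subdivide the chambers by the hyperplanes $x_i=x_j$, for $i,j$ wild. On the closure of each resulting region, $H^g_{\alpha,\beta}(p)$ is a polynomial in $x$ of degree $4g-3+m+n$. Its leading form is positive at every profile of the given class in that closure.*

*Remarks.*

*1.* The extra walls are needed. Suppose $p$ divides $\alpha_1$ and $\alpha_2$ but not $\alpha_3$. Proposition 2.3 gives
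$$H^0_{(\alpha_1,\alpha_2,\alpha_3),(d)}(p)=d-\min(\alpha_1,\alpha_2).$$

*2.* The same proposition gives $H^1_{(d),(d)}(p)=\frac12\sum w(d-w)$, summed over $0<w<d$ with $p\nmid w(d-w)$. For $p\nmid d$ this is (2). For $d=py$ it is $\big(d^3-d-p^2(y^3-y)\big)/12$.

*3.* For tame profiles, $H^g_{\alpha,\beta}-H^g_{\alpha,\beta}(p)$ counts the covers in characteristic $0$ with generic branch points that have bad reduction at $p$ (see [BO, Sect. 1]). Parts (a) and (b) therefore hold for that count too.

### 2.1. From covers to graphs

**Proposition 2.3.** *For an odd prime $p$, $H^g_{\alpha,\beta}(p)=G(x;p)$.*

*Proof.* Work over a complete algebraically closed field $K$ of characteristic $p$, with valuation $\operatorname{val}$ and value group $\mathbb R$. Choose the $b_j$ so that the numbers $T_j=\operatorname{val}b_j$ are linearly independent over $\mathbb Q$ and satisfy $T_1<\dots<T_r$. The $b_j$ are then algebraically independent over $\mathbb F_p$. Consider a simple cover with these branch data.

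*Step 1: two functions on the skeleton.* The curve $C$, marked at the $P_i$ and the $Q_j$, is stable. Let $\Sigma$ be its skeleton, that is, the dual graph of its stable reduction, with a leg for each marked point. Removing the vertices and the marked points from $C^{\mathrm{an}}$ leaves open discs, an open annulus for each edge, and a punctured open disc for each leg [BPR].

Let $z$ be a coordinate on one of the annuli or punctured discs. Both $f$ and $\omega/(dz/z)$ are units there, so they have dominant monomials $cz^w$ and $c'z^s$. The valuations of these monomials define continuous functions $F$ and $\delta$ on $\Sigma$, affine on each edge and leg, with slopes $w$ and $s$.

At a vertex $v$, the numbers $F(v)$ and $\delta(v)$ are the valuations of the constants by which $f$ and $\omega$ must be divided to give a non-zero function and differential on the component $C_v$ of the reduction. Measure slopes away from $v$. This function and differential have orders $w$ and $s-1$ at the nodes and marked points, and have no other zeros or poles ([BPR, Thm. 5.15], [BT, Lem. 3.3.2]). Hence, if $C_v$ has genus $g_v$,

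$$\sum w=0,\qquad \sum(s-1)=2g_v-2. \tag{4}$$

On an edge or leg write $f=cz^w(1+h)$ with $|h|<1$. Then

$$\omega=\Big(w+\frac{zh'}{1+h}\Big)\frac{dz}z .$$

The second summand has absolute value less than $1$. It has no constant term, because the constant term of $zh^kh'$ vanishes identically over $\mathbb Z$. It follows that $\delta\geq0$ on $\Sigma$, and that

$$p\nmid w\ \Longrightarrow\ \delta\equiv 0 \text{ on the edge or leg},\qquad\qquad p\mid w\ \Longrightarrow\ s\neq0. \tag{5}$$

The slope $s$ is $0$ on a tame leg, $1$ on a wild leg, and $2$ on the leg of a zero of $\omega$. If the leg of $Q_j$ is attached at $v$, then $b_j=c\,(c')^{-o_j}$, where $z$ is a coordinate on the unit disc centred at $Q_j$. Therefore

$$T_j=F(v)-o_j\delta(v). \tag{6}$$

If $Q_j$ and $Q_l$, with $j<l$, were attached at the same vertex, then (6) would give $T_l-T_j=-(o_l-o_j)\delta(v)\le0$. So each vertex carries at most one special point.

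*Step 2: $\delta$ vanishes at every vertex.* Suppose not, and let $v$ be a vertex at which $\delta$ is largest. By (5), $v$ has no tame leg, so it has at most one leg. By (5) and maximality, each of the $k$ half-edges at $v$ has $s\le-1$. Then (4) gives $2g_v-2\le-2k+1$, so $g_v+k\le1$. Since $\Sigma$ has at least two legs, $k\ge1$. Thus $v$ has genus $0$ and valence at most $2$, contradicting stability.

It follows that $s=0$ on every edge, and by (5) every edge has $p\nmid w$. Let $k_v$ be the number of half-edges and tame legs at $v$. By (4), $2g_v-2+k_v$ is the number of zeros of $\omega$ attached at $v$. There are three cases.

- If $v$ carries no special point, then $2g_v-2+k_v=0$, contradicting stability.
- If $v$ carries a wild leg, then $(g_v,k_v)=(0,2)$. The alternative $(1,0)$ would leave $\Sigma$ with only one leg.
- If $v$ carries a zero of $\omega$, then $(g_v,k_v)=(0,3)$. The alternative $(1,1)$ violates $\sum w=0$.

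So there are $r$ vertices, and $F=T_j$ at the vertex carrying $Q_j$. Delete the legs of the zeros of $\omega$ and give each edge the weight $|w|$. The result is one of the graphs $\Gamma$ in (3).

*Step 3: the covers with a given graph.* Fix such a $\Gamma$. Let $w_1,w_2,w_3$ be the slopes of $F$ away from vertex $j$. They sum to zero, and at most one is divisible by $p$.

On $X_j=\mathbb P^1$, the functions with these orders at $0,1,\infty$ and no other zeros or poles are $\lambda z^{w_1}(1-z)^{w_2}$. Each is a simple cover with one special point, and its branch datum is $\lambda$ times a fixed element of $\mathbb F_p^*$. (If all three orders are tame, the special point is $-w_1/w_3\in\mathbb F_p\setminus\{0,1\}$.) So exactly one such function $f_j$ has datum $b_j$, and its constant $\lambda_j$ has valuation $T_j$.

Consider an edge of weight $w$ from $j$ to $l$. Since $p\nmid w$, we can fix coordinates $\zeta$ and $\zeta'$ on the corresponding residue discs of $X_j$ and $X_l$ with $f_j=\lambda_j\zeta^w$ and $f_l=\lambda_l(\zeta')^{-w}$. Choose one of the $w$ solutions of $q^w=\lambda_l/\lambda_j$; it has $|q|<1$. Remove the discs $|\zeta|\le|q|$ and $|\zeta'|\le|q|$, and identify the remaining annuli by $\zeta\zeta'=q$. These are precisely the identifications under which $f_j=f_l$.

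Doing this for every edge produces a smooth proper analytic curve of genus $g$ with a meromorphic function. By GAGA it is algebraic. It is a simple cover with branch data $b$ and graph $\Gamma$.

Conversely, take a cover with graph $\Gamma$. On each annulus $f$ is a monomial in a suitable coordinate, which is unique up to a scalar, because $p\nmid w$. So the union of a vertex with its adjacent discs and annuli can be completed canonically by gluing in discs, over which $f$ extends as a monomial. The result has genus $0$, three zeros and poles, and datum $b_j$. It is therefore uniquely isomorphic to $(X_j,f_j)$.

Thus covers equipped with an identification of their graph with $\Gamma$ correspond bijectively to the $\prod w_e$ choices of roots $q$, and they have no non-trivial automorphisms. Forgetting the identification divides the weighted count by $|\mathrm{Aut}\,\Gamma|$. ∎

### 2.2. Proof of Theorem 2.1(a)

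We use Brion's theorem [Br]: the generating function of the lattice points of a rational polytope is the sum, as a rational function, of those of its tangent cones at the vertices.

Let $D$ be a connected directed graph, and let $c$ be an integer vector on its vertices with sum zero. Consider the integer solutions of

$$\partial w=c,\qquad l_e\le w_e\le u_e, \tag{7}$$

where $l_e\in\mathbb Z$ and $u_e\in\mathbb Z\cup\{\infty\}$. The solutions are unchanged if the bounds are relaxed to rational numbers $l'_e\in(l_e-1,l_e)$ and $u'_e\in(u_e,u_e+1)$, infinite bounds being left alone. Let $\Pi$ be the relaxed polyhedron.

A *basis* is a spanning tree together with a choice of one finite bound for each edge outside it. Setting these edges equal to their chosen relaxed bounds determines a unique solution of $\partial w=c$. The basis is *feasible* if that solution lies in $\Pi$. The relaxation is *generic* if no such solution has a tree edge equal to one of its relaxed bounds.

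**Lemma 2.4.** *Suppose that $\Pi$ is bounded and the relaxation is generic. The sum of a polynomial $\varphi(w)$ over the solutions of (7) is given by a polynomial in $(c,l,u)$ that depends only on $D$, $\varphi$ and the set of feasible bases.*

*Proof.* The polytope $\Pi$ is simple or empty, and its vertices correspond to the feasible bases $B$. Let $w^B$ be the solution attached to $B$ using the original bounds. It is integral and linear in $(c,l,u)$.

For $e$ outside the tree, let $\gamma_e$ be its fundamental cycle, oriented so that it moves $w_e$ away from the chosen bound and into the allowed range. The lattice points of the tangent cone are $w^B+\sum\mathbb Z_{\ge0}\gamma_e$. Hence

$$\sum_w e^{\langle\xi,w\rangle}=\sum_B\frac{e^{\langle\xi,w^B\rangle}}{\prod_e\big(1-e^{\langle\xi,\gamma_e\rangle}\big)} .$$

Taking the homogeneous part of degree $k$ in $\xi$ proves the lemma for $\varphi=\langle\xi,w\rangle^k$, with $\xi$ rational and generic. These functions span all polynomials. ∎

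We now show that $G(x;p)$ is polynomial in $(a,y,p)$ on each cell. Forgetting the weights in (3) leaves a finite set of directed graphs $D$ with legs, which is the same throughout the cell. Then

$$G(x;p)=\sum_D\frac1{|\mathrm{Aut}\,D|}\sum_w\prod_ew_e ,$$

where $w$ runs over the positive solutions of $\partial w=\hat x$ with no entry divisible by $p$. Write $w=\rho+p\sigma$ with $1\le\rho_e\le p-1$ and $\sigma_e\ge0$. The equation becomes

$$\partial\rho=\hat a+p\kappa,\qquad\partial\sigma=\hat y-\kappa,$$

for an integer vector $\kappa$ with $|\kappa_j|\le3$. The sum of the entries of $\kappa$ must be $-\sum a_i/p$, which is constant on the cell by (C2).

Fix $D$ and such a $\kappa$, and expand $\prod(\rho_e+p\sigma_e)$. It remains to sum a monomial over $\rho$ and a monomial over $\sigma$.

*The sum over $\rho$.* Number the edges $e=1,2,\dots$, and relax the bounds to $10^{-e}$ and $p-10^{-e}$. Given a basis, a tree edge separates a set $S$ of vertices, carrying a set $I$ of legs, from the rest of the tree. Sum the equations over $S$. This shows that the difference between the value on that edge and either of its relaxed bounds has the form

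$$\pm a_I+lp+\varepsilon,\qquad l\in\mathbb Z,\quad 0<|\varepsilon|<1,$$

with the sign, $l$ and $\varepsilon$ independent of $(x,p)$. So the relaxation is generic, and (C2) determines the feasible bases. By Lemma 2.4 the sum is polynomial in $(a,p)$ on the cell.

If no basis is feasible, then $\kappa$ contributes nothing anywhere on the cell. Otherwise, at each point of the cell there is a rational vector $\theta$ with $0<\theta_e<1$ and $\partial\theta=\hat a/p+\kappa$.

*The sum over $\sigma$.* Fix a rational point $x^\circ$ in the chamber of (C1). Fix also a rational vector $\zeta$ on the vertices, with sum zero and no vanishing proper subsum. For small rational $\eta>0$, choose a small rational $\varepsilon$ with $\partial\varepsilon=\eta\hat x^\circ+\eta^2\zeta$. Relax the bounds $\sigma_e\ge0$ to $\sigma_e\ge-\theta_e-\varepsilon_e$.

The relaxed polyhedron is bounded, because $D$ has no directed cycle. For a basis, the vector $\sigma+\theta+\varepsilon$ vanishes off the tree, and on a tree edge it equals

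$$\pm\big(x_I/p+\eta x^\circ_I+\eta^2\zeta_S\big).$$

For small $\eta$, the bracket has the sign of $x^\circ_I$ if $I$ is proper, and the sign of $\zeta_S$ otherwise. So the relaxation is generic, and the feasible bases are constant on the cell. By Lemma 2.4 the sum is polynomial in $y$.

Substituting $a=x-py$ gives a polynomial $P$ with $G(x;p)=P(x,p;y)$ on the whole cell, including at composite $p$. Proposition 2.3 now gives part (a). ∎

## 3. The degrees of the polynomials

### 3.1. A divisibility property of graph sums

Let $s\geq2$. Fix valences $k_1,\dots,k_s\in\{1,2,3\}$ and integers $c_1,\dots,c_s$ with sum zero, such that $c_j=0$ whenever $k_j=3$. For a positive integer $t$, let $Z(t)$ be the sum of $\prod w_e/|\mathrm{Aut}|$ over the connected loopless graphs on the vertices $1,\dots,s$ with these valences, and with positive integer weights satisfying $\partial w=tc$. Edges are directed as before. There are no legs and no congruence conditions.

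**Lemma 3.1.** *$Z(t)$ is a polynomial in $t$ divisible by $t^{s-1}$.*

*Proof.* Let $J_i$, for $i\ne0$, be the bosonic operators on Fock space. They satisfy $[J_i,J_l]=i\delta_{i+l,0}$, and $J_i$ kills the vacuum for $i>0$. Put

$$V^k_c=\frac1{k!}\sum_{i_1+\dots+i_k=c}:\!J_{i_1}\cdots J_{i_k}\!:\,.$$

By Wick's theorem, $Z(t)$ is the connected vacuum expectation $\langle V^{k_s}_{tc_s}\cdots V^{k_1}_{tc_1}\rangle^\circ$.

Let $\varsigma(z)=e^{z/2}-e^{-z/2}$. The operators $\mathcal E_c(z)$ of [OP, Sect. 2] have the bosonic form (see [BDKS, Sect. 2])

$$\mathcal E_c(z)=\frac1{\varsigma(z)}\,[X^c]:\!\exp\Big(\sum_{i\ne0}\frac{\varsigma(iz)}iJ_iX^i\Big)\!:\,,$$

and they satisfy

$$[\mathcal E_c(z),\mathcal E_{c'}(z')]=\varsigma(cz'-c'z)\,\mathcal E_{c+c'}(z+z'). \tag{8}$$

Expanding in $z$ gives

$$\mathcal E_c(z)=\frac{\delta_{c,0}}{\varsigma(z)}+V^1_c+zV^2_c+z^2\Big(V^3_c+\frac{c^2-1}{24}V^1_c\Big)+\cdots .$$

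Now $V^1_0=0$, and scalars do not contribute to a connected expectation of two or more operators. By the hypothesis on the $c_j$, it follows that $Z(t)$ is the coefficient of $\prod z_j^{k_j-1}$ in the power series

$$E_t=\langle\mathcal E_{tc_s}(z_s)\cdots\mathcal E_{tc_1}(z_1)\rangle^\circ .$$

Exchanging two adjacent operators changes a connected expectation by the one in which they are replaced by their commutator. Also, a connected expectation of two or more operators vanishes if the rightmost is $\mathcal E_c$ with $c\ge0$, since the vacuum is then an eigenvector.

Some $c_j$ is non-negative. Move its operator to the right using (8), and repeat with each of the shorter expectations that result. The process is independent of $t$, and it ends with $\langle\mathcal E_0(z)\rangle=1/\varsigma(z)$. Thus $\varsigma(z_1+\dots+z_s)E_t$ is a fixed sum of products of $s-1$ factors $\varsigma(t\ell(z))$, where each $\ell$ is a linear form independent of $t$.

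Every coefficient of this sum is a polynomial in $t$ divisible by $t^{s-1}$. Each coefficient of $E_t$ is a fixed finite linear combination of these coefficients. ∎

### 3.2. Proof of Theorem 2.1(b) and (c)

The substitution $(x,p)\mapsto(tx,tp)$, for a positive integer $t$, preserves each cell and fixes $y$. This is the reason for allowing composite $p$ in (3). For $(x,p)$ in the cell,

$$\Phi(t)=G(tx;tp)=P(tx,tp;y)$$

is a polynomial in $t$. Its coefficient of $t^k$ is the value of the part of $P$ of degree $k$ in $(x,p)$.

We show that $\Phi$ has degree at most $4g-3+N$ and is divisible by $t^{2g-3+N}$. The parts of $P$ outside this range then vanish on the cell, and deleting them proves (b).

Every weight is at most $td$, and each directed graph has $O(t^g)$ weightings. Since there are $3g-3+N$ edges, this gives the upper bound.

For the lower bound, inclusion–exclusion gives

$$\Phi(t)=\sum_{(\Gamma,S)}\frac{(-1)^{|S|}}{|\mathrm{Aut}(\Gamma,S)|}\prod_ew_e. \tag{9}$$

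Here $\Gamma$ is any graph of type $(g,tx)$, and $S$ is any set of its edges whose weights are divisible by $tp$. Group the terms according to three pieces of data:

- the positions of the legs;
- the edges of $S$, together with the integers $w_e/tp$;
- the partition of the vertex set into the components of $\Gamma\setminus S$.

Since $w_e/tp\le d/p$, these data range over a finite set that is independent of $t$.

Consider one group, and let $c$ be the number of components. The edges of $S$ contribute a constant times $t^{|S|}$. At each vertex, the net inflow along the remaining edges is $t$ times a fixed integer. That integer is zero if all three half-edges at the vertex remain. So a component with $s\ge2$ vertices contributes a factor $Z(t)$ as in Lemma 3.1, and an isolated vertex contributes $1$.

The group therefore contributes a polynomial divisible by $t^{|S|+r-c}$. Since $\Gamma$ is connected, $|S|\ge c-1$, and the exponent is at least $r-1=2g-3+N$. This proves (b).

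Now suppose that $p\nmid x_I$ for every proper $I$. No index is wild, so the terms of (9) with $S=\emptyset$ sum to the complex number $H^g_{t\alpha,t\beta}$.

A bridge of $\Gamma$ has weight $t|x_I|$ for some proper $I$, so it does not belong to $S$. Hence $S\neq\emptyset$ forces $|S|\ge c$, and the contribution of the group is divisible by $t^{2g-2+N}$. Moreover $\Gamma\setminus S$ then has first Betti number at most $g-1$, so the contribution has degree at most $4g-4+N$.

The two extreme coefficients of $\Phi$ are thus those of $H^g_{t\alpha,t\beta}$. They are non-zero by (1). ∎

### 3.3. The leading term in fixed characteristic

**Lemma 3.2.** *Let $p$ be an odd prime and $d\ge2$. Then $H^g_{\alpha,\beta}(p)>0$, unless $g=0$ and every index is wild.*

*Proof.* We construct a graph that contributes to (3). View it as a system of strands running from the parts of $\beta$ to the parts of $\alpha$, which are cut or joined at the vertices.

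First suppose that all parts are tame. Among three non-zero residues modulo $p$, some two have non-zero sum, since $p$ is odd. Repeatedly replacing two such entries of $x$ by their sum gives a trivalent tree with all weights prime to $p$. (For $N=2$, take a single strand.) Direct the tree along its flow, and number the vertices compatibly.

Some edge or leg has weight $w\ge2$. One of $1+(w-1)$ and $2+(w-2)$ expresses $w$ as a sum of two positive integers prime to $p$. Cutting and rejoining this strand $g$ times produces genus $g$.

In general, the vertices carrying wild parts of $\beta$ come first, beginning with the largest part $\beta_{\max}$. We use them to turn $\beta$ into a partition $\beta'$ with tame parts.

- If $\beta$ has a tame part, join all the wild parts to it.
- If $\beta$ has none, we can reach any $\beta'=(d_1,d-d_1)$ with $0<d_1<d$ and $p\nmid d_1$. Indeed, some set of the other parts has sum strictly between $d_1-\beta_{\max}$ and $d_1$. Cut $\beta_{\max}$ into two pieces accordingly, and join each other part to the appropriate piece.

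Symmetrically, the last vertices relate $\alpha$ to a partition $\alpha'$ with tame parts. If both $\alpha$ and $\beta$ have tame parts, connect $\beta'$ to $\alpha'$ by the tame construction in genus $g$.

Otherwise we may assume by symmetry that $\beta$ has no tame part. Then $p\mid d$, and $\alpha'$ has at least two parts. Let $d_1$ be the smallest of them, so that $d-d_1\ge2$, and take $\beta'=(d_1,d-d_1)$. Let the strand $d_1$ run straight through, and connect $(d-d_1)$ to the other parts of $\alpha'$ by the tame construction. Use genus $g$ if $\alpha$ has a tame part, and genus $g-1$ if it does not. The resulting graph is connected and has genus $g$. ∎

*Proof of Corollary 2.2.* With $p$ and $a$ fixed, substitute $y=(x-a)/p$ in Theorem 2.1(a). This gives a polynomial in $x$. Its values on a lattice coset in a cone of full dimension are $O(d^{4g-3+N})$, which bounds its degree.

Let $\phi_D$ be the number of solutions of $\partial w\equiv\hat x\pmod p$ on $D$ with all $w_e\in\mathbb F_p^*$. Let $t\to\infty$ with $t\equiv1\pmod p$. Then (3), applied to $tx$, is a sum of Riemann sums. The leading form at $x$ is therefore

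$$\sum_D\frac{\phi_D}{p^g\,|\mathrm{Aut}\,D|}\int_{\{w>0,\ \partial w=\hat x\}}\prod_ew_e ,$$

where the $g$-dimensional measure is normalized by the lattice of integer cycles. All the terms are non-negative. By Lemma 3.2, applied to $(p+1)x$, at least one is positive. ∎

## 4. Failure of polynomiality for special branch points

Over $\mathbb C$, the positions of the branch points are irrelevant. Polynomiality on open chambers also survives when other fixed cycle types are allowed, as one sees from the completed cycles of [OP]. Neither statement holds in any odd characteristic.

**Theorem 4.1.** *Let $p$ be an odd prime, $\alpha=(p+2)$ and $\beta=(p-1,1,1,1)$. Let $b_1,b_2,b_3\in\overline{\mathbb F}_p^{\,*}$, not necessarily distinct. For $t$ prime to $p$, let $h(t)$ be the number of genus $0$ covers with profiles $t\alpha$ and $t\beta$, together with three distinct labelled points $Q_j$ of ramification index two such that $f(Q_j)=b_j$. Then there is no $L$ such that $h(t)$ is polynomial for large $t$ in each residue class modulo $L$.*

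Distinct $b_j$ give simple branching at special points. When $b_1=b_2=b_3=1$, the number $h(t)/6$ counts tame covers with three branch points, the third of type $(2,2,2,1,\dots,1)$.

*Proof.* Work over $\overline{\mathbb F}_p$.

*Step 1: reduction to points on curves in a torus.* Let $X$ parametrize five distinct points $P_i$ on $\mathbb P^1$, up to isomorphism, together with three distinct ordered zeros $Q_j$ of $df_0/f_0$. Here $f_0$ has divisor $\sum x_iP_i$, and is determined up to a scalar. The variety $X$ is étale over $\mathcal M_{0,5}$, so it is smooth of pure dimension two.

The values $f_0(Q_j)$ define a map from $X$ to the torus $T=\mathbb G_m^3/\mathbb G_m$. This map is quasi-finite, since there are finitely many tame covers with given degree and branch points [SGA1, Exp. XIII]. Let $\nu(\zeta)$ be the number of points over $\zeta\in T$, and let $H$ be its generic value. A function with divisor $\sum tx_iP_i$ has the form $\lambda f_0^t$, so

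$$h(t)=\sum_{\zeta^t=b}\nu(\zeta).$$

By Zariski's main theorem, $X$ is dense and open in a normal $\overline X$ that is finite over $T$. Since $T$ is normal, no fibre of $\overline X$ has more than $H$ points. So $H-\nu$ is a non-negative constructible function. It vanishes generically and is positive on the image of $\overline X\setminus X$. Hence there are finitely many irreducible curves $Y\subset T$ and integers $m_Y>0$ such that

$$h(t)=Ht^2-\sum_Ym_Y\,\#\{\zeta\in Y:\zeta^t=b\}+O(1). \tag{10}$$

*Step 2: one of the curves is $Y_0=\{1/\zeta_1+1/\zeta_2+1/\zeta_3=0\}$.* Take distinct non-zero $Z_1,Z_2,Z_3$ with $\sum1/Z_j=0$. They are the roots of a cubic $2Z^3+\kappa Z^2+\ell$, with $\ell\neq0$. Over $\overline{\mathbb F}_p((\varepsilon))$, put

$$f_0=z^{p-1}(z-\ell\varepsilon^3)(1+\kappa\varepsilon z+z^2).$$

At $z=\varepsilon Z$ we have

$$f_0'/f_0=\varepsilon\,(\ell/Z^2+\kappa+2Z)+O(\varepsilon^2).$$

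By Hensel's lemma the three critical points are $\varepsilon Z_j+O(\varepsilon^2)$. The critical values are $\varepsilon^p\big(Z_j^p+O(\varepsilon)\big)$.

This family has no limit in $X$, since two of the $P_i$ collide. Its image in $T$ tends to $(Z_1^p:Z_2^p:Z_3^p)$. So the image of $\overline X\setminus X$ contains all but finitely many points of $Y_0$.

*Step 3: two sequences in one residue class.* Suppose that a modulus $L$ exists. We may assume that $p\mid L$.

A coset of a subtorus has the form $\{\chi=c\}$, with $\chi$ a primitive character. Its count in (10) is $t$ if $c^t=\chi(b)$, and $0$ otherwise. This condition is periodic in $t$, because $c$ is a root of unity.

Let $R(t)$ be the part of the sum in (10) that comes from the curves that are not cosets. These curves include $Y_0$. After enlarging $L$, the function $R$ differs from a polynomial by a bounded amount on each residue class modulo $L$.

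Each curve in $R$ has finite stabilizer in $T(\overline{\mathbb F}_p)$. Choose $M$ prime to $p$ with $b_j^M=1$ for all $j$. Choose $A\equiv1\pmod{ML}$ larger than the orders of all these stabilizers. Finally, choose a power $q$ of $p$ such that $M\mid q-1$ and all the curves are defined over $\mathbb F_q$. Put

$$t_i=\frac{q^i-1}M,\qquad t_i'=\frac{q^i-A}M .$$

These integers are congruent modulo $L$ and prime to $p$. Pass to a subsequence on which their class modulo $L$ is constant.

The sequence $R(t_i)$ is unbounded. For $s\in\mathbb F_{q^i}\setminus\{0,-1\}$, consider the point $\zeta=(1/s:-1/(1+s):1)$ of $Y_0$. It satisfies $\zeta^{t_i}=b$ exactly when $s$ and $-1-s$ lie in prescribed classes modulo $M$th powers. By the standard estimate for Jacobi sums, there are $q^i/M^2+O(q^{i/2})$ such $s$.

The sequence $R(t_i')$ is bounded. If $\zeta\in Y$ and $\zeta^{t'_i}=b$, then $\zeta^A=\zeta^{q^i}\in Y$. So $\zeta$ lies in $Y\cap[A]^{-1}Y$, where $[A]$ is the $A$th power map. This set is independent of $i$, and we claim that it is finite. Otherwise $[A]^{-1}Y$ would contain $Y$, and hence all its translates by the $A^2$ points of $\ker[A]$. By the choice of $A$, more than $A$ of these translates are distinct. That is impossible, because $[A]^{-1}Y$ is a plane curve of degree $A\deg Y$.

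A polynomial cannot be bounded along one sequence tending to infinity and unbounded along another. This contradiction proves the theorem. ∎
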